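\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\EP}{\mathbb{E}_{\Phi}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bbi}{\bar{i}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\og}{\mathsf{g}}
\newcommand{\oz}{\mathsf{z}}
\newcommand{\orr}{\mathsf{r}}
\newcommand{\os}{\mathsf{s}}
\newcommand{\ow}{\mathsf{w}}
\newcommand{\ox}{\mathsf{x}}
\newcommand{\oy}{\mathsf{y}}

\begin{document}

\title{A short proof of the Tracy-Widom law for large signal-plus-noise matrices}
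\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Y=R+X$, where the signal $R$ is rectangular diagonal of arbitrary rank and the noise $X$ has independent entries. Zhang and Pan proved that at a regular edge the largest eigenvalue of $YY^*$ has Tracy-Widom fluctuations. We give a short proof of their theorem, with no optimal local law, eigenvalue rigidity or Dyson Brownian motion. The Green function is used only at real points to the right of the spectrum, where it is positive definite and a convexity argument estimates it. The proof quotes two results: Johnstone's theorem for Gaussian noise without signal, and a moment bound for quadratic forms.
\end{abstract}

\section{Introduction}
In the signal-plus-noise model an $M\times N$ data matrix is written as
\begin{equation}\label{model}
Y=R+X,
\end{equation}
with a deterministic signal $R$ and a noise $X$ whose entries are independent. For signals of unrestricted rank, the limiting spectral distribution of $YY^*$ was found in \cite{DS}, and a description of its support is given in \cite{LV}. This paper concerns the fluctuations of the largest eigenvalue.

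For $R=0$ and Gaussian noise, Johnstone \cite{J} showed that these fluctuations follow the Tracy-Widom law \cite{TW}. Zhang and Pan \cite{ZP} extended this to rectangular diagonal $R$ and general noise; see also \cite{ZLP}. The proof in \cite{ZP} follows Lee and Schnelli \cite{LS1,LS2} and has two long parts. One is an optimal local law, which needs a stability analysis, a bootstrap in the spectral parameter and fluctuation averaging. The other is a family of identities called optical theorems, which are found by expanding Green functions to fourth order and computing every coefficient.

A second route goes through the rectangular Dyson Brownian motion, analysed by Ding and Yang \cite{DY1,DY2}. Hu, Hu and Bai \cite{HHB} recently combined it with an optimal local law and rigidity to treat a more general model, with non-diagonal signal and correlated noise. Bourgade and Huang \cite{BH} opened a third route to edge universality by proving that loop equations characterize the Airy point process. It rests on that uniqueness theorem, and a local law is the usual input for checking the equations in a given model.

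We prove the theorem of \cite{ZP} without any of these inputs. The method has three parts.
\begin{enumerate}
\item We replace the indicator of the event that all eigenvalues lie below $E$ by a smooth function $\Phi$ that vanishes \emph{exactly} off this event. Eigenvalues above $E$ then never enter the calculation, so we need no prior bound on the largest one.
\item On this event the Green function at $E$ is positive definite. The Schur complement formula gives an inequality $\phi(w)\le\min\phi+o(1)$ for a strictly convex function $\phi$, and this determines the Green function up to an error $N^{-1/25}$ in a single step. This weak, conditional estimate replaces the local law.
\item Gaussian integration by parts is expressed by two operators that almost commute. All the required cancellations then follow from one division of power series, whose coefficients need not be computed.
\end{enumerate}

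Several ingredients come from earlier work. The linearization and the flow $e^{-t/2}R$ are those of \cite{ZP}, and comparison along a flow with moving centre and scale is due to \cite{LS1,LS2}. Replacing entries one at a time is Lindeberg's method, as in \cite{C,TV,EYY}. The gain from an index that occurs an odd number of times is also known, see \cite{SX}; here we obtain it from a sign symmetry. Real resolvents serve as barriers in \cite{BSS}, and powers of resolvents are used to follow the spectrum along an interpolation in \cite{BBH,BvH}. The description of the edge as a minimum is in the spirit of Lehner's formula \cite{L}. Our integration by parts identities are loop equations of Stein-Haff type \cite{H}, and iterating them resembles the use of Dunkl operators in \cite{KX}. To our knowledge, the resulting proof is new.

Section 2 states the theorem and the Green function estimate, and Section 3 collects preliminaries. In Section 4 we define $\Phi$ and reduce the theorem to Gaussian noise. Section 5 removes the signal along the flow, using one optical theorem. The Green function estimate is proved in Section 6 and the optical theorem in Section 7.

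\section{Main Results}
\subsection{Tracy-Widom law for signal-plus-noise matrices}
Let $M\le N$. In \eqref{model}, let $R_{ii}=d_i$ with $d_1\ge\dots\ge d_M\ge0$, and let all other entries of $R$ be zero. Put $Q=YY^*$ and let $\mu_1$ be its largest eigenvalue.

\begin{assumption}\label{a1}
The entries $x_{ij}$ of $X$ are real and independent, with $\E x_{ij}=0$, $\E x_{ij}^2=1/N$ and $\E|\sqrt N x_{ij}|^p\le C_p$ for every $p\in\mathbb N$.
\end{assumption}

\begin{assumption}\label{a2}
The ratio $c:=M/N$ converges to a limit in $(0,1]$.
\end{assumption}

Define
\begin{equation}\label{defphi}
h(w)=\frac1N\sum_{i=1}^M\frac1{w-d_i^2},\qquad \phi(w)=w(1+h(w))^2+(1-c)(1+h(w)).
\end{equation}
By Lemma \ref{convex} below, $\phi$ has exactly one critical point $\xi$ in $(d_1^2,\infty)$, which is thus its largest critical point. Set
\begin{equation}\label{defedge}
\lambda=\phi(\xi),\qquad b=\frac1{1+h(\xi)},\qquad g_0=1-b,\qquad\text{so that}\quad \xi=\lambda b^2-(1-c)b,
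\end{equation}
and define $\gamma$ by
\begin{equation}\label{defgamma}
-\gamma^{-3}b^2h'(\xi)=-b^{-3}+\tfrac12\big(2\lambda b-(1-c)\big)^2h''(\xi)+\lambda h'(\xi).
\end{equation}
In the notation of \cite{ZP}, $h=-cf$, $\xi=\xi_r=w(\lambda_r)$, $\lambda=\lambda_r$ and $\gamma=\gamma_0$.

\begin{assumption}\label{a3}
There are constants $C,\hat c>0$ such that $d_1\le C$ and $\xi-d_1^2\ge\hat c$ for all large $N$.
\end{assumption}

\begin{Th}[{\cite[Theorem 2.1]{ZP}}]\label{main}
Let $F_1$ be the type-1 Tracy-Widom distribution function. Under Assumptions \ref{a1}--\ref{a3}, for every $s\in\mathbb R$,
\[
\lim_{N\to\infty}\PP\big(\gamma N^{2/3}(\mu_1-\lambda)\le s\big)=F_1(s).
\]
\end{Th}

\begin{Rem}
The bound $d_1\le C$ is also assumed in \cite{ZP}. It is not displayed there, but is invoked as an assumption in the proof of their Proposition 2.3. It cannot simply be omitted. For $M=N$, $d_1=N$ and $d_2=0$, one finds $v:=\xi-d_1^2\sim\sqrt{2N}$, $\lambda-N^2\sim2v$ and $\gamma N^{2/3}\sim1/v$, while $\mu_1=N^2+2Nx_{11}+O_{\PP}(1)$. The rescaled eigenvalue is then $\sqrt{2N}x_{11}-2+o_{\PP}(1)$.
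\end{Rem}

\subsection{The Green function to the right of the spectrum}
We label the rows of $Y$ by $i\in\mI_M=\{1,\dots,M\}$ and its columns by $\mu\in\mI_N=\{M+1,\dots,M+N\}$. Thus $d_i$ sits at position $(i,\bbi)$, where $\bbi=i+M$. For real $E>\mu_1$ the matrices
\begin{equation}\label{defK}
G=(E-Q)^{-1},\qquad
H=\begin{pmatrix}EI_M&-Y\\-Y^*&I_N\end{pmatrix},\qquad
K=H^{-1}=\begin{pmatrix}G&GY\\Y^*G&I_N+Y^*GY\end{pmatrix}
\end{equation}
are positive definite. If $E$ is bounded then $\|K\|\le C(1+\|G\|)$, because $\|Y\|^2<E$. Let $\Pi$ be the projection onto the coordinates in $\mI_M$. For $\eta>0$ and $j\ge1$ put
\[
K_j=\eta^{j-1}(K\Pi)^{j-1}K,\qquad G_j=\eta^{j-1}G^j .
\]
Then $G_j$ is the upper left block of $K_j$. Throughout, we write
\[
\av{A}=N^{-1}\Tr A,\qquad \Psi=N^{-1/25}.
\]
An event has \emph{high probability} if its complement has probability $O(N^{-D})$ for every $D$. A noise matrix is \emph{admissible} if it arises from one satisfying Assumption \ref{a1} by multiplying at most two entries by deterministic numbers in $[0,1]$.

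\begin{Th}\label{green}
Let Assumptions \ref{a2} and \ref{a3} hold and let $X$ be admissible. Let $E=\lambda+O(N^{-2/3})$ and $\eta\asymp N^{-4/5}$ be deterministic, and fix $j\ge2$. With high probability, either $\mu_1>E-\eta/\log N$, or
\[
\max_{p,q}|K_{pq}|\le C,\qquad |\av G-g_0|\le\Psi,\qquad \max_{p,q}|(K_j)_{pq}|\le\Psi .
\]
\end{Th}

\section{Preliminaries}
We take $N$ large. Constants depend only on the constants in the hypotheses and on fixed parameters such as $s$ and $j$. In particular, all estimates are uniform in $R$ and in the law of $X$. These are the two results that we quote.

\begin{Lemma}[{\cite[Lemma B.26]{BS}}]\label{ldb}
Let $\mathbf x$ be a vector of independent entries with the moments in Assumption \ref{a1}. For every deterministic matrix $A$ and every $p\ge2$,
\[
\E\big|\mathbf x^*A\mathbf x-\av A\big|^p\le C'_p\,\big(\|A\|_{\rm HS}/N\big)^p .
\]
\end{Lemma}
Concatenating two independent vectors gives the same bound for $\E|\mathbf x^*A\mathbf x'|^p$. Factors in $[0,1]$ on the entries of the vectors can be absorbed into $A$.

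\begin{Th}[{\cite[Theorem 1.1]{J}}]\label{johnstone}
If Assumptions \ref{a1} and \ref{a2} hold and $X$ is Gaussian, then
\[
c^{1/6}(1+\sqrt c)^{-4/3}N^{2/3}\big(\|X\|^2-(1+\sqrt c)^2\big)
\]
converges in distribution to the continuous law $F_1$.
\end{Th}
The centring and scaling in \cite{J} use $N-1$ in place of $N$, which does not affect the limit. We also need some elementary properties of $\phi$.

\begin{Lemma}\label{convex}
On $(d_1^2,\infty)$ we have $\phi(w)\ge w$ and $\phi''(w)\ge2c^2/w^3$. The function $\phi$ has a unique critical point $\xi$ there, which is its minimizer, and $\xi\ge c$. Moreover,
\begin{equation}\label{gamma}
\gamma^{-3}=\frac{\phi''(\xi)}{2b^4h'(\xi)^2}.
\end{equation}
Under Assumptions \ref{a2} and \ref{a3}, the numbers $\xi,\lambda,b,-h'(\xi),\phi''(\xi),\gamma$ are all $\asymp1$.
\end{Lemma}

\begin{proof}
Put $\tilde h(w)=wh(w)=c+N^{-1}\sum_id_i^2/(w-d_i^2)$. Then
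\begin{equation}\label{phisplit}
\phi=w+2\tilde h+\tilde hh+(1-c)(1+h).
\end{equation}
Both $h$ and $\tilde h$ are positive, nonincreasing and convex, with $\tilde h\ge c$, $-h'\ge c/w^2$ and $h''\ge2c/w^3$. Hence $\phi\ge w$, $\phi'\le1+\tilde hh'\le1-c^2/w^2$ and $\phi''\ge\tilde hh''\ge2c^2/w^3$. Also $\phi\to\infty$ at both ends of the interval. This proves the claims about $\xi$.

Now evaluate at $\xi$, and put $q=1/b$ and $\rho=2\lambda b-(1-c)=2\xi q+1-c$. The equation $\phi'=0$ reads $\rho h'=-q^2$, and we have $\phi''=4qh'+2\xi h'^2+\rho h''$ and $\lambda=q\rho-\xi q^2$. So \eqref{defgamma} becomes
\[
\gamma^{-3}/\rho=-2q^3-\xi q^2h'+\tfrac12\rho^2h''=\tfrac12\rho\,\phi'',
\]
which is \eqref{gamma}. The last claim follows from $c\le\xi\le\lambda\le\phi(d_1^2+1)\le C$ and $\xi-d_1^2\ge\hat c$.
\end{proof}

For $R=0$ we have $\phi(w)=w+1+c+c/w$. This gives $\lambda=(1+\sqrt c)^2$ and $\gamma=c^{1/6}(1+\sqrt c)^{-4/3}$, the constants in Theorem \ref{johnstone}.

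\section{Green function comparison and Proof of Theorem \ref{main}}
\subsection{Smoothing of the distribution function}
Let $\zeta=\gamma N^{2/3}(\mu_1-\lambda)$. For fixed $s\in\mathbb R$ define
\begin{equation}\label{defPhi}
E=\lambda+s\gamma^{-1}N^{-2/3},\qquad\eta=\gamma^{-1}N^{-4/5},\qquad
\Phi=\Phi_s(Y)=\mathbf 1(\mu_1<E)\exp\big(-\Tr(\eta G)^8\big).
\end{equation}
If $\zeta\le s-\delta$ with $\delta>0$, then $\|\eta G\|\le\delta^{-1}N^{-2/15}$, so $\Tr(\eta G)^8\le\delta^{-8}N^{-1/15}$. Hence
\[
\PP(\zeta\le s-\delta)-\delta^{-8}N^{-1/15}\le\E\Phi_s\le\PP(\zeta\le s).
\]
Since $F_1$ is continuous,
\begin{equation}\label{equiv}
\zeta\text{ converges in distribution to }F_1\quad\Longleftrightarrow\quad\E\Phi_s\to F_1(s)\text{ for every }s .
\end{equation}

Write $\partial_{i\mu}=\partial/\partial Y_{i\mu}$ and $\Delta=e_ie_\mu^*+e_\mu e_i^*$. On $\{\mu_1<E\}$ we have $\partial_{i\mu}K=K\Delta K$ and $\Tr G^8=\Tr(K\Pi)^8$. Therefore
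\begin{equation}\label{deriv}
\partial_{i\mu}\Phi=-16\,\Phi\,(K_9)_{i\mu},\qquad \partial_{i\mu}K_a=\sum_{j=1}^aK_j\Delta K_{a+1-j}.
\end{equation}
As $\Phi\le\exp(-\|\eta G\|^8)$, the product of $\Phi$ with any polynomial in the entries of $K$ tends to zero, with all its derivatives, when $\mu_1\uparrow E$. Extended by zero, such a product is a smooth, compactly supported function of $Y$.

Put $u_1=\av G-g_0$ and $u_j=\av{G_j}$ for $j\ge2$. By a \emph{small factor} we mean one of the $u_j$, or an entry of some $K_j$ with $j\ge2$.

\begin{Lemma}\label{moment}
Let $X$ be admissible. Let $m$ be a product of $k$ small factors and some entries of $K$, where the number of factors and the indices $j$ are bounded. Then $\E\,\Phi|m|\le C\Psi^k$. Consequently, every partial derivative $\partial^\nu\Phi$ of fixed order $|\nu|\ge1$ satisfies
\begin{equation}\label{small}
\E|\partial^\nu\Phi(R+X)|^2\le C\Psi^2 .
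\end{equation}
\end{Lemma}

\begin{proof}
On $\{\mu_1<E\}$ we have $\Phi|m|\le N^C\exp(-\|\eta G\|^8/2)$. So the event $\|\eta G\|>\log N$ and the exceptional event of Theorem \ref{green} contribute $O(N^{-D})$ for every $D$. On the rest of $\{\mu_1<E\}$, that theorem gives $|m|\le C\Psi^k$.

If $a\ge2$, each term of $\partial_{i\mu}K_a$ in \eqref{deriv} contains some $K_j$ with $j\ge2$. Hence $\partial^\nu\Phi$ is a bounded linear combination of products $\Phi m$ with $k\ge1$. Since $\Phi^2\le\Phi$, the first claim applied to $m^2$ gives \eqref{small}.
\end{proof}

\subsection{Green function comparison}
In the next two propositions, Assumptions \ref{a2} and \ref{a3} are in force.

\begin{Prop}\label{swap}
If $X$ and $X'$ satisfy Assumption \ref{a1}, then $|\E\Phi(R+X)-\E\Phi(R+X')|\le C\Psi$.
\end{Prop}

\begin{Prop}\label{gauss}
If $X$ satisfies Assumption \ref{a1} and is Gaussian, then $\E\Phi_s(R+X)\to F_1(s)$.
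\end{Prop}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Propositions \ref{swap} and \ref{gauss} with \eqref{equiv}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{swap}]
Let $V$ be a matrix satisfying Assumption \ref{a1}, except that one entry may have been set to zero. Let $x$ be another entry of $V$, let $\partial$ be the derivative in that entry, and let $V^0$ be $V$ with $x$ set to zero. If $f$ is $\Phi$ or a partial derivative of $\Phi$ of fixed order, then for $n=3,4$,
\begin{equation}\label{taylor}
\E f(R+V)=\sum_{k<n}\frac{\E x^k}{k!}\,\E\partial^kf(R+V^0)+O(N^{-n/2}\Psi).
\end{equation}
Indeed, the integral remainder in Taylor's formula involves only admissible matrices, so \eqref{small} and the Cauchy-Schwarz inequality bound it.

Take $X$ and $X'$ independent, and replace the entries of $X$ by those of $X'$ one at a time. By \eqref{taylor} with $n=4$, the step at position $(i,\mu)$ changes $\E\Phi$ by
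\begin{equation}\label{step}
O(N^{-3/2})\,\big|\E f(R+X^0)\big|+O(N^{-2}\Psi),\qquad f=\partial_{i\mu}^3\Phi,
\end{equation}
where $X^0$ is the current noise matrix with a zero at $(i,\mu)$. By \eqref{small}, the $M$ steps with $\mu=\bbi$ contribute $O(N^{-1/2}\Psi)$ in total.

Let $\mu\ne\bbi$. Multiply row $i$ by $-1$, and then column $\bbi$ by $-1$. This map fixes $R$, preserves singular values and changes the sign of the $(i,\mu)$ coordinate. It therefore preserves $\Phi$ and changes the sign of $f$. So the image $\tilde X^0$ of $X^0$ satisfies
\[
f(R+\tilde X^0)=-f(R+X^0).
\]
On the other hand, we can pass from $X^0$ to $\tilde X^0$ by changing the signs of at most $2N$ entries, one at a time. A sign change preserves the first two moments. By \eqref{taylor} with $n=3$, each one changes $\E f$ by $O(N^{-3/2}\Psi)$. Hence $\E f(R+X^0)=O(N^{-1/2}\Psi)$, and \eqref{step} is $O(N^{-2}\Psi)$. Summing over the positions completes the proof.
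\end{proof}

\section{Green function flow and Proof of Proposition \ref{gauss}}
In this section $X$ is Gaussian.

\subsection{Green function flow}\label{flow}
Let $R_t=e^{-t/2}R$ and $\tau=e^{-t}$ for $t\in[0,\infty]$. A subscript $t$ indicates that a quantity is built from $R_t$ in place of $R$. We first check that Assumption \ref{a3} holds uniformly in $t$. Since $h_t(\tau w)=h(w)/\tau$, formula \eqref{phisplit} gives
\[
\phi_t(\tau w)=\tau w+2\tilde h(w)+\tau^{-1}\big[\tilde h(w)h(w)+(1-c)h(w)\big]+1-c .
\]
The bracket decreases in $w$ and $\tau\le1$, so the $w$-derivative of the right side at $\xi$ is at most $\phi'(\xi)=0$. By convexity $\xi_t\ge\tau\xi$. Together with $\xi_t\ge c$, this yields
\[
\xi_t-\tau d_1^2\ge\xi_t\,(1-d_1^2/\xi)\ge c\hat c/\xi .
\]
Thus all our estimates hold uniformly in $t$. By Lemma \ref{convex} and the implicit function theorem, $\lambda_t$, $\gamma_t$ and $g_{0,t}$ are smooth functions of $\tau\in[0,1]$ with bounded derivatives.

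Consider $\Phi_t$, defined by \eqref{defPhi} with $Y=R_t+X$ and with $\lambda_t,\gamma_t$. We drop the subscript $t$ and write a dot for $\partial_t$. Since $(\eta G)^{-1}=sN^{2/15}-N^{4/5}\gamma(Q-\lambda)$ and $\dot Q=-(RY^*+YR^*)/2$, we obtain
\begin{equation}\label{ddt}
\frac{d}{dt}\E\Phi=8\,\E\,\Phi\Tr\Big(\Big[RY^*+\dot\lambda-\frac{\dot\gamma}{\gamma}(Q-\lambda)\Big]G_9\Big).
\end{equation}

A deterministic criterion shows when an expression of this form is small. The map $w\mapsto g=h(w)/(1+h(w))$ sends $\xi$ to $g_0$, with derivative $b^2h'(\xi)\ne0$. Let $W(g)$ be its local inverse, and put $Z(g)=\phi(W(g))$. By \eqref{defphi},
\begin{equation}\label{curve}
h(W)=\frac g{1-g},\qquad W=(1-g)^2Z-(1-c)(1-g).
\end{equation}
By Lemma \ref{convex}, each Taylor coefficient of $Z$ at $g_0$ is bounded, and
\begin{equation}\label{Zexp}
Z(g)=\lambda+\gamma^{-3}y^2+O(y^3),\qquad y=g-g_0 .
\end{equation}

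\begin{Lemma}[Optical theorem]\label{optical}
Let Assumptions \ref{a1}--\ref{a3} hold with $X$ Gaussian. Let $\theta_0,\theta_1,\theta_2$ be bounded deterministic numbers, and put
\[
P(z,g)=g\big[(1-g)z-(1-c)+\theta_0+\theta_1(z-\lambda)\big].
\]
If $\frac d{dg}P(Z(g),g)=\theta_2Z'(g)+O(y^3)$ as $y\to0$, then
\[
\E\,\Phi\Tr\big([RY^*+\theta_0+\theta_1(Q-\lambda)]G_9\big)=O(\Psi).
\]
\end{Lemma}

\subsection{Proof of Proposition \ref{gauss}}
We verify the criterion for $\theta_0=\dot\lambda$ and $\theta_1=-\dot\gamma/\gamma$. From $h_t(w)=e^th_0(e^tw)$ we get $\dot h=h+wh'$. Differentiating the first equation of \eqref{curve} in $t$ and in $g$ gives
\[
h+Wh'+h'\dot W=0,\qquad h'W'=(1-g)^{-2}.
\]
Hence $\dot W=-W-g(1-g)W'$. By the second equation of \eqref{curve},
\[
\dot Z=\frac{\dot W}{(1-g)^2}=-\frac d{dg}\,\frac{gW}{1-g}=-\frac d{dg}\Big(g\big[(1-g)Z-(1-c)\big]\Big).
\]
It follows that
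\[
\frac d{dg}P(Z(g),g)=-\dot Z+\dot\lambda-\frac{\dot\gamma}\gamma\,(Z-\lambda+gZ').
\]
On the other hand, \eqref{Zexp} gives
\[
\dot Z=\dot\lambda-3\dot\gamma\gamma^{-4}y^2-\dot g_0Z'+O(y^3),\qquad
Z-\lambda+gZ'=3\gamma^{-3}y^2+g_0Z'+O(y^3).
\]
The explicit $y^2$ terms cancel, so the criterion holds with $\theta_2=\dot g_0-g_0\dot\gamma/\gamma$. By \eqref{ddt} and Lemma \ref{optical}, $\frac d{dt}\E\Phi=O(\Psi)$.

Thus $\E\Phi$ changes by $O(\Psi\log N)=o(1)$ between $t=0$ and $t_0=2\log N$. At time $t_0$ we have
\[
\|R_{t_0}+X\|=\|X\|+O(N^{-1}),\qquad\lambda_{t_0}=\lambda_\infty+O(N^{-2}),\qquad\gamma_{t_0}=\gamma_\infty+O(N^{-2}).
\]
By Theorem \ref{johnstone}, $\zeta_{t_0}$ converges in distribution to $F_1$. By \eqref{equiv}, $\E\Phi\to F_1(s)$ at time $t_0$, and hence also at time $0$. \qed

\section{Proof of Theorem \ref{green}}
Let $\varepsilon=N^{-1/11}$ and $\Omega=\{\mu_1\le E-\eta/\log N\}$. On $\Omega$ we have $0<K\le B:=CN^{4/5}\log N$. Put
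\[
k_1=\frac1N\sum_{i\in\mI_M}K_{ii}=\av G,\qquad k_2=\frac1N\sum_{\mu\in\mI_N}K_{\mu\mu},\qquad k=k_1+k_2 .
\]

\subsection{Schur complements}
Partition the indices into the pairs $T=\{i,\bbi\}$, $i\le M$, and the singletons $T=\{\mu\}$, $\mu>2M$. Let $K^{(T)}$ be the inverse of the minor $H_{T^cT^c}$ if this minor is positive definite, and zero otherwise. We pad it with zeros when comparing it with $K$. On $\Omega$,
\begin{equation}\label{schur}
(K_{TT})^{-1}=H_{TT}-H_{TT^c}K^{(T)}H_{T^cT},\qquad K-K^{(T)}=K_{\bullet T}(K_{TT})^{-1}K_{T\bullet}.
\end{equation}
The second identity shows that $0\le K^{(T)}\le K$ and that $K-K^{(T)}$ has rank at most two. Hence
\[
\Tr(K-K^{(T)})\le2B,\qquad\|K^{(T)}\|_{\rm HS}^2\le B\Tr K=BNk .
\]

The rows of $H_{TT^c}$ contain no signal entries, and they are independent of each other and of $K^{(T)}$. We apply Lemma \ref{ldb} conditionally on $K^{(T)}$, followed by Markov's inequality. With high probability, on $\Omega$ each entry of $H_{TT^c}K^{(T)}H_{T^cT}$ is within $N^{1/200}\sqrt{Bk/N}$ of its conditional mean. Up to $O(B/N)$, which also covers the two exceptional entries of $X$, this mean is $\operatorname{diag}(k_2,k_1)$ for a pair and $k_1$ for a singleton. Also $|x_{i\bbi}|\le N^{-1/3}$ with high probability. So with high probability, on $\Omega$ and for all $T$,
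\begin{equation}\label{blocks}
(K_{TT})^{-1}=\begin{pmatrix}E-k_2&-d_i\\-d_i&1-k_1\end{pmatrix}+\mathcal E_T\quad(T=\{i,\bbi\}),\qquad
\frac1{K_{\mu\mu}}=1-k_1+\mathcal E_T\quad(T=\{\mu\}),
\end{equation}
with $\|\mathcal E_T\|\le o(\varepsilon)(1+\sqrt k)$. The matrix $(K_{TT})^{-1}$ has positive trace, so $k\le E+1+o(1)(1+\sqrt k)$. Thus $k\le C$, and $\|\mathcal E_T\|\le\varepsilon$.

\subsection{Positivity and convexity}
Put $\alpha=E-k_2+\varepsilon$, $\beta=1-k_1+\varepsilon$ and $w=\alpha\beta$. By \eqref{blocks},
\[
0<(K_{TT})^{-1}\le\begin{pmatrix}\alpha&-d_i\\-d_i&\beta\end{pmatrix},\qquad0<\frac1{K_{\mu\mu}}\le\beta .
\]
In particular $\alpha,\beta>0$ and $w>d_1^2$. Inversion reverses the order of positive definite matrices, so
\[
K_{ii}\ge\frac\beta{w-d_i^2},\qquad K_{\bbi\bbi}\ge\frac\alpha{w-d_i^2},\qquad K_{\mu\mu}\ge\frac1\beta\quad(\mu>2M).
\]
Summing over the indices gives
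\begin{equation}\label{two}
1+\varepsilon=\beta+k_1\ge\beta(1+h(w)),\qquad E+\varepsilon=\alpha+k_2\ge\alpha(1+h(w))+\frac{1-c}\beta .
\end{equation}
The product of the two right sides is exactly $\phi(w)$. Therefore
\begin{equation}\label{pinch}
\lambda=\phi(\xi)\le\phi(w)\le(1+\varepsilon)(E+\varepsilon)\le\lambda+C\varepsilon .
\end{equation}
By Lemma \ref{convex}, $w\le C$ and $\phi''$ is bounded below by a positive constant between $w$ and $\xi$. Hence $w=\xi+O(\sqrt\varepsilon)$. By \eqref{two} and \eqref{pinch}, $\beta(1+h(w))$ lies between $\lambda/(E+\varepsilon)$ and $1+\varepsilon$. It follows that $\beta=b+O(\sqrt\varepsilon)$ and $\alpha=w/\beta=\xi/b+O(\sqrt\varepsilon)$. In particular,
\[
\av G=1-\beta+\varepsilon=g_0+O(\sqrt\varepsilon).
\]
Since $\xi-d_i^2\ge\hat c$, we can now invert \eqref{blocks}. Up to errors $O(\sqrt\varepsilon)$,
\begin{equation}\label{diag}
K_{ii}=\frac b{\xi-d_i^2},\qquad K_{\bbi\bbi}=\frac{\xi/b}{\xi-d_i^2},\qquad K_{\mu\mu}=\frac1b\quad(\mu>2M).
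\end{equation}
Every entry of a positive semidefinite matrix is bounded in absolute value by the largest diagonal entry. As $\sqrt\varepsilon=N^{-1/22}$, the first two claims of the theorem follow.

\subsection{Higher powers}
The argument above also applies at $E+\eta$, since the corresponding event contains $\Omega$. The values in \eqref{diag} are the same at both points. So with high probability, on $\Omega$ the diagonal entries of $K(E)-K(E+\eta)$ are $O(\sqrt\varepsilon)$.

Let $A=\eta K^{1/2}\Pi K^{1/2}\ge0$. Then $\|A\|=\|\eta G\|\le\log N$, and $H(E+\eta)=H+\eta\Pi$ gives
\[
K(E)-K(E+\eta)=K^{1/2}A(1+A)^{-1}K^{1/2},\qquad K_j=K^{1/2}A^{j-1}K^{1/2}.
\]
For $j\ge2$ it follows that $0\le K_j\le2(\log N)^{j-1}\big(K(E)-K(E+\eta)\big)$. Thus all entries of $K_j$ are $O((\log N)^{j-1}\sqrt\varepsilon)=o(\Psi)$. \qed

\section{The Optical Theorem}
In this section $X$ is Gaussian, and $\EP[\,\cdot\,]=\E[\Phi\,\cdot\,]$.

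\subsection{Preliminaries}
Let $\mV$ be the real vector space whose basis consists of the formal monomials $\pi G_a$, where $a\ge1$ and $\pi=u_{j_1}\cdots u_{j_k}$ with $k\ge0$. Inside an expectation, an element of $\mV$ stands for the corresponding $M\times M$ random matrix. Give the monomial $\pi G_a$ the weight $\Psi^k$, and let $|\psi|$ be the weighted sum of the absolute values of the coefficients of $\psi\in\mV$. Only boundedly many monomials occur below, and constants may depend on this set.

Define the linear functional $\ell$ by $\ell(\pi G_1)=\EP\pi$ and $\ell(\pi G_a)=0$ for $a\ge2$. By Lemma \ref{moment},
\begin{equation}\label{ellbound}
|\ell(\psi)|+\max_i|\EP\psi_{ii}|\le C|\psi| .
\end{equation}
Define linear operators on $\mV$, with the convention $G_0=0$, by
\begin{align*}
\os(\pi G_a)&=\pi G_{a-1},\qquad\qquad\oz=E-\eta\,\os,\\
\orr(\pi G_a)&=\frac1{N\eta}\Big(a\pi G_{a+1}-16\pi G_{a+9}+\frac2{N\eta}\sum_jj\frac{\partial\pi}{\partial u_j}G_{a+j+1}\Big),\\
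\og(\pi G_a)&=\pi\Big(g_0G_a+\sum_{j=1}^au_jG_{a+1-j}\Big)+\orr(\pi G_a).
\end{align*}
As a matrix, the bracket in the last line equals $\sum_{j=1}^a\av{G_j}G_{a+1-j}$. The operator $\oz$ is multiplication by $Q$, up to a multiple of the identity:
\begin{equation}\label{QG}
QG_1=EG_1-I,\qquad QG_a=EG_a-\eta G_{a-1}\quad(a\ge2).
\end{equation}

\begin{Lemma}\label{ibp}
For every $\psi\in\mV$,
\begin{align}
\EP\av\psi&=\ell(\og\psi),\label{i1}\\
\EP[R^*\psi]&=\EP[Y^*(1-\og)\psi],\label{i2}\\
\EP[RY^*\psi]&=\EP\big[\big(\oz(1-\og)-(1-c)\big)\psi\big]-\ell(\psi)I.\label{i3}
\end{align}
\end{Lemma}

\begin{proof}
Let $\psi=\pi G_a$. The coefficient of $G_1$ in $\og\psi$ is $\pi\av{G_a}$, which proves \eqref{i1}.

Let $\mathbf y_\mu$ be column $\mu$ of $Y$, and let $S=\partial_{i\mu}Q=e_i\mathbf y_\mu^*+\mathbf y_\mu e_i^*$. From $\partial_{i\mu}G=GSG$ we get
\[
\partial_{i\mu}(\Phi\psi)=\Phi\Big(\Tr(\Gamma S)G_a+\pi\sum_{j=1}^aG_jSG_{a+1-j}\Big),\qquad
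\Gamma=-8\pi G_9+\frac1{N\eta}\sum_jj\frac{\partial\pi}{\partial u_j}G_{j+1}.
\]
Since $G_jG_k=\eta^{-1}G_{j+k}$, we have $2\Gamma G_a+\pi\sum_{j=1}^aG_jG_{a+1-j}=N\orr\psi$. For any symmetric matrix $U$ commuting with $Q$,
\begin{align*}
\sum_ie_i^*US&=\mathbf y_\mu^*(\Tr U+U),&\sum_i\Tr(US)\,e_i^*&=2\mathbf y_\mu^*U,\\
\sum_\mu\mathbf y_\mu^*US&=e_i^*(\Tr(QU)+QU),&\sum_\mu\Tr(US)\,\mathbf y_\mu^*&=2e_i^*QU .
\end{align*}
We now use Gaussian integration by parts, $\E[x_{i\mu}f]=N^{-1}\E\partial_{i\mu}f$. Row $\mu$ of $X^*\psi$ is $\sum_ix_{i\mu}e_i^*\psi$. So the first pair of identities gives $\EP[X^*\psi]=\EP[Y^*\og\psi]$, which is \eqref{i2}.

Row $i$ of $XY^*\psi$ is $\sum_\mu x_{i\mu}\mathbf y_\mu^*\psi$, and $\partial_{i\mu}\mathbf y_\mu=e_i$. So the second pair gives
\[
\EP[XY^*\psi]=\EP\Big[\psi+\pi\sum_{j=1}^a\av{QG_j}G_{a+1-j}+Q\,\orr\psi\Big].
\]
By \eqref{QG} and $\av I=c$,
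\[
Q\,\orr\psi=\oz\orr\psi,\qquad\sum_{j=1}^a\av{QG_j}G_{a+1-j}=\oz\sum_{j=1}^a\av{G_j}G_{a+1-j}-cG_a .
\]
Hence $\EP[XY^*\psi]=\EP[(1-c+\oz\og)\psi]$. Subtracting this from $\EP[Q\psi]=\EP[\oz\psi]-\ell(\psi)I$ proves \eqref{i3}.
\end{proof}

\subsection{The operators almost commute}
Put $\ox=\oz-\lambda$ and $\oy=\og-g_0$. The derivative $\partial/\partial u_j$ increases the weight by a factor $\Psi^{-1}\le N\eta$, so $|\orr\psi|\le C(N\eta)^{-1}|\psi|$. The operator $\og-\orr$ commutes with $\os$, so $[\ox,\oy]=-\eta[\os,\orr]$. Therefore
\begin{equation}\label{sizes}
|\ox\psi|\le CN^{-2/3}|\psi|,\qquad|\oy\psi|\le C\Psi|\psi|,\qquad|[\ox,\oy]\psi|\le CN^{-1}|\psi| .
\end{equation}
Write $\simeq$ for equality up to $O(\Psi/N)=O(\Psi^{26})$. For a word $\omega$ of bounded length in the letters $\ox,\oy$, \eqref{ellbound} and \eqref{sizes} give two rules.
\begin{itemize}
\item[(a)] If $\omega$ has length at least $26$, or contains $\ox$ at least twice, then $\ell(\omega G_9)\simeq0$.
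\item[(b)] Permuting the letters of $\omega$ changes $\ell(\omega G_9)$ by $O(\Psi/N)$.
\end{itemize}
For (b) it is enough to bound $\ell(\omega_1[\ox,\oy]\omega_2G_9)$. If $\omega_1$ or $\omega_2$ is nonempty, this is $O(\Psi/N)$ by \eqref{sizes}. If both are empty it is zero, because $[\os,\orr]G_9$ involves only $G_a$ with $a\ge9$.

Call a power series $U$ in the commuting variables $x=z-\lambda$ and $y=g-g_0$ \emph{bounded} if each of its coefficients is $O(1)$. For such a series, form $U(\ox,\oy)$ by dropping the terms of degree at least $26$ and replacing $x^iy^j$ by $\ox^i\oy^j$. Define
\[
\Lambda(U)=\ell\big(U(\ox,\oy)G_9\big).
\]
By (a) and (b), if $\mathsf U$ is any polynomial in $\ox,\oy$ with bounded degree and coefficients, and $U$ is the same polynomial in commuting variables, then $\ell(\mathsf UG_9)\simeq\Lambda(U)$. Neither $G_9$ nor $\ox G_9$ involves $G_1$. Together with (a), this gives
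\begin{equation}\label{trivial}
\Lambda(1)=\Lambda(x)=0,\qquad\Lambda(x^2U)\simeq0\quad\text{for bounded }U.
\end{equation}

\begin{Lemma}\label{loop}
Let $w(z,g)=(1-g)^2z-(1-c)(1-g)$, and let $\Theta$ be the Taylor series of $g-(1-g)h(w(z,g))$ at $(\lambda,g_0)$. Then $\Lambda(\Theta U)\simeq0$ for every bounded $U$.
\end{Lemma}

\begin{proof}
Let $\ow=\big(\oz(1-\og)-(1-c)\big)(1-\og)$. Multiply \eqref{i2} by $R$, and apply \eqref{i3} to $(1-\og)\psi$. This gives, for every $\psi\in\mV$,
\begin{equation}\label{recursion}
(\xi-RR^*)\,\EP\psi=\ell\big((1-\og)\psi\big)I+\EP[(\xi-\ow)\psi].
\end{equation}
By \eqref{defedge}, $\xi-\ow$ is a polynomial in $\ox,\oy$ without constant term. So $|(\xi-\ow)\psi|\le C\Psi|\psi|$. By Assumption \ref{a3}, the diagonal matrix $(\xi-RR^*)^{-1}$ is bounded.

Start from $\psi=U(\ox,\oy)G_9$, use \eqref{recursion} $26$ times, and take the normalized trace. By \eqref{ellbound} the remainder is $O(\Psi^{26})$. With \eqref{i1} we get
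\[
\ell(\og\psi)\simeq\sum_{k=0}^{25}\av{(\xi-RR^*)^{-k-1}}\;\ell\big((1-\og)(\xi-\ow)^k\psi\big).
\]
This is the claim, since $\sum_{k\ge0}\av{(\xi-RR^*)^{-k-1}}(\xi-w)^k$ is the Taylor series of $h(w)$ at $\xi$.
\end{proof}

\subsection{Proof of Lemma \ref{optical}}
By \eqref{QG}, \eqref{i1}, \eqref{i3} and $\ell(G_9)=0$,
\[
\EP\av{[RY^*+\theta_0+\theta_1(Q-\lambda)]G_9}
=\ell\big(\og\,[\oz(1-\og)-(1-c)+\theta_0+\theta_1\ox]\,G_9\big)\simeq\Lambda(P).
\]
It remains to show that $\Lambda(P)\simeq0$.

Integrating the hypothesis gives $P(Z,g)=\theta_3+\theta_2(Z-\lambda)+O(y^4)$, where $\theta_3=P(\lambda,g_0)$. By \eqref{Zexp} and $\gamma\asymp1$, the remainder equals $(Z-\lambda)^2U_1(y)$ for a bounded series $U_1$. Thus the bounded series
\[
P-\theta_3-\theta_2x-x^2U_1(y)
\]
vanishes on the curve $z=Z(g)$. By \eqref{curve}, so does $\Theta$. Taking $z-Z(g)$ and $y$ as variables, we see that each of these two series is $z-Z(g)$ times a bounded series. For $\Theta$ the quotient has constant term $\partial_z\Theta(\lambda,g_0)=-b^3h'(\xi)\asymp1$, so its reciprocal is also bounded. Hence
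\[
P=\theta_3+\theta_2x+x^2U_1+\Theta U_2
\]
with $U_2$ bounded. By \eqref{trivial} and Lemma \ref{loop}, $\Lambda(P)\simeq0$. \qed

\end{document}
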